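\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\let\Re\relax\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gap}{gap}
\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}
\def\o{\omega}\def\ve{\varepsilon}\def\vf{\varphi}\def\one{\mathbf{1}}
\def\cF{\mathcal{F}}\def\cG{\mathcal{G}}\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}\def\cD{\mathcal{D}}\def\cE{\mathcal{E}}\def\sT{\mathsf{T}}

\begin{document}

\begin{center}
{\bf\Large Nonsymmetric and spin Ruijsenaars transforms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct self-dual joint eigenfunctions of the Cherednik difference operators of type $GL_n$ with $|q|=|t|=1$, and prove the inversion formula and Plancherel identity for the associated integral transform. This is the relativistic counterpart of the Opdam--Cherednik transform. We deduce a unitary diagonalization of the hyperbolic spin Ruijsenaars system, for any number of particles and any unitary module of the Hecke algebra. The system is asymptotically complete and its scattering matrix is a product of two-particle $R$-matrices. A special case gives the kink scattering of the restricted sine-Gordon model.
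\end{abstract}

\tableofcontents

\section{Introduction}

{\bf 1.} The hyperbolic Ruijsenaars system is defined by the commuting operators
\begin{equation}\label{H}
H_s=\sum_{\substack{I\subset\{1,\dots,n\}\\ |I|=s}}A_I(x)\prod_{j\in I}e^{-\imath\o_1\partial_{x_j}},\qquad
A_I(x)=\prod_{\substack{j\in I\\ k\notin I}}c(x_j-x_k),\qquad
c(u)=\frac{\sh\frac{\pi}{\o_2}(u-\imath g)}{\sh\frac{\pi}{\o_2}u}.
\end{equation}
Halln\"as and Ruijsenaars found its symmetric wave functions and their asymptotics \cite{HR1,HR3}. Unitarity of the eigenfunction transform was proved in \cite{BDKK3}. Belousov and Khoroshkin \cite{BK} extended the inversion formula to complex parameters and established three more unitary regimes.

As noted in \cite{BK}, more is known in the nonrelativistic limit. There Opdam \cite{O} diagonalized the Dunkl--Cherednik operators on functions with no symmetry at all, and the symmetric theory is the invariant part of his. In the relativistic case the same role belongs to Cherednik's operators $Y_1,\dots,Y_n$, whose elementary symmetric polynomials restrict to \eqref{H}. Their Fourier theory was developed for $|q|<1$ and for finite-dimensional modules at roots of unity \cite{C1,C2,St}; see also \cite{MMP} for series eigenfunctions. The hyperbolic system has $|q|=1$, where the $q$-series of that theory are not available. Integral solutions of the related quantum Knizhnik--Zamolodchikov equations are known at $|q|=1$ \cite{JM,MTT}, but we know of no inversion or Plancherel theorem for the $Y_j$ in this regime.

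The same gap has a physical side. The operators $Y_j$ produce the spin Ruijsenaars system \cite{BGHP,U,LPS}, whose eigenfunctions have been studied on the circle. On the line one expects a relativistic $n$-body system with \emph{nondiagonal} factorized scattering. Such systems are the aim of Ruijsenaars' program of describing quantum solitons by particles \cite{R}; see \cite{HwR} for two particles with reflection. In this paper we solve both spectral problems.

\smallskip
{\bf 2.} Let $J(x,y)$ be the Halln\"as--Ruijsenaars function in self-dual normalization, and put $Z_j=e^{2\pi y_j/\o_2}$, $t=e^{-\pi\imath g/\o_2}$. Our wave function is
\begin{equation}\label{E}
E(x,y)=\prod_{1\le j<k\le n}\frac{Y_j^{-1}-Z_k}{t^{-1}Z_j-tZ_k}\;J(x,y),
\end{equation}
where the $Y_j$ act on $x$. It is analytic for real $x,y$ and satisfies (Theorem~\ref{th1})
\[
Y_jE(x,y)=Z_j^{-1}E(x,y),\qquad E(x,y)=E(y,x).
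\]
The transform $\cF$ with kernel $E$ obeys an inversion formula and preserves a Hermitian form, which is indefinite (Theorem~\ref{th2}).

We assume $\o_1,\o_2>0$ and $0<g<\o_2$, with no arithmetic conditions. The shift $g\to g+\o_2$ changes the $Y_j$ at most by a sign. So this range covers all Cherednik operators with $|q|=|t|=1$, apart from the free case $t=\pm1$.

\smallskip
{\bf 3.} Let $V$ be any unitary module of the finite Hecke algebra. We show that $\cF$ induces a unitary operator on the Hilbert space of the spin system with spins in $V$, and that it diagonalizes all the Hamiltonians (Theorem~\ref{th3}). Every state is a scattering state, and the scattering matrix factorizes (Theorem~\ref{th4}). Semisimplicity of the Hecke algebra is not needed, so the Jones--Wenzl modules at roots of unity are included. These give the restricted sine-Gordon scattering matrix.

\smallskip
{\bf 4.} Obtaining a nonsymmetric eigenfunction by applying a polynomial in the commuting operators to the symmetric one is an idea from \cite{O}. The numerator in \eqref{E} is, up to reordering, the top double Schubert polynomial. The difficulties at $|q|=1$ are analytic. Formula \eqref{E} evaluates $J$ far outside the domain of its integral representation, and its coefficients have poles on and near the integration contours.

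We first continue $J$, with bounds. For $n\le3$ the continuation was obtained in \cite{HR2}, where Bochner's tube theorem also appears. Duality of $E$ then follows from a generation theorem for the spherical double affine Hecke algebra \cite{SV,BS}. Duality in turn removes the dangerous poles, and contour shifts reduce the Plancherel identity to the symmetric one. The symmetric theory is an input throughout. We do not treat complex parameters or the Paley--Wiener part of \cite{O}.

\section{Notations}

Throughout, $n\ge2$ and
\begin{equation}\label{par}
\o_1,\o_2>0,\qquad 0<g<\o_2 .
\end{equation}
The periods are not ordered. Put $g^*=\o_1+\o_2-g$, so that $g^*>\o_1$, and
\begin{gather*}
\alpha=\frac{2\pi}{\o_1\o_2},\qquad q=e^{-2\pi\imath\o_1/\o_2},\qquad X_j=e^{2\pi x_j/\o_2},\qquad \tau_j=e^{-\imath\o_1\partial_{x_j}},\\
\Lambda=\Z\o_1+\Z\o_2,\qquad \Lambda_+=\Z_{\ge0}\,\o_1+\Z_{\ge0}\,\o_2 .
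\end{gather*}
We write $x_{jk}=x_j-x_k$ and $w_0x=(x_n,\dots,x_1)$. The indicator vector of $I$ is $\one_I$, and $\one=(1,\dots,1)$. For real $x$ let $\gap(x)=\min_j x_{j,j+1}$, and let $\cC=\{\gap(x)>0\}$. A real point is \emph{regular} if its coordinates are distinct. A \emph{wall} is a hyperplane $x_{jk}=\imath\beta$ with $j<k$ and $\beta\in\R$. The letters $C,\ve$ denote positive constants which may change from line to line.

The double sine function $S_2(z)=S_2(z|\o_1,\o_2)$ has zeros at $-\Lambda_+$ and poles at $\o_1+\o_2+\Lambda_+$, and satisfies \cite[Appendix A]{BK}
\begin{equation}\label{S2}
S_2(z)=2\sin\frac{\pi z}{\o_2}\,S_2(z+\o_1),\qquad S_2(z)S_2(-z)=-4\sin\frac{\pi z}{\o_1}\sin\frac{\pi z}{\o_2}.
\end{equation}
Define
\begin{gather*}
\mu(u)=\frac{S_2(\imath u)}{S_2(\imath u+g)},\qquad \mu_+(x)=\prod_{j<k}\mu(x_{jk}),\qquad \varrho(x)=\mu_+(x)\mu_+(-x),\\
\kappa(x)=\prod_{j<k}c(-x_{jk}),\qquad W(x)=\exp\Bigl(-\frac{\alpha g}{2}\sum_{j<k}|\Re x_{jk}|\Bigr).
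\end{gather*}
On $\R^n$ we have $\varrho=|\mu_+|^2$. The only real zero of $\mu$ is the simple zero $u=0$. For bounded $\Im u$ (see \cite[Section 2]{HR3})
\begin{equation}\label{muas}
\mu(u)=e^{\pm(\alpha gu/2+\imath\alpha gg^*/4)}\bigl(1+O(e^{-\ve|\Re u|})\bigr),\qquad \Re u\to\pm\infty .
\end{equation}
The nonsymmetric measure function is $m=\varrho\kappa$. By \eqref{S2},
\begin{equation}\label{m}
m(x)=\prod_{j<k}m_1(x_{jk}),\qquad m_1(u)=\frac{2\imath\,\sh(\pi u/\o_1)}{S_2(g+\imath u)\,S_2(g+\o_1-\imath u)}=m_1(-u-\imath\o_1).
\end{equation}
Thus $m$ is holomorphic for $-g-\o_1<\Im x_{jk}<g$ ($j<k$), and $|m|\le CW^{-2}$ when $\Im x$ stays in a compact part of this region. On $\R^n$ we have $\overline{m(w_0x)}=m(x)$ and $\varrho|\kappa|^2\le CW^{-2}$.

\section{Hamiltonians and symmetric wave functions}

\subsection{Cherednik operators}

Let $s_i$ interchange $x_i$ and $x_{i+1}$. On meromorphic functions define
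\begin{gather*}
T_i=t+c(x_{i,i+1})(s_i-1),\qquad [\Pi f](x)=f(x_n-\imath\o_1,x_1,\dots,x_{n-1}),\\
Y_j=T_j\cdots T_{n-1}\,\Pi\,T_1^{-1}\cdots T_{j-1}^{-1}.
\end{gather*}
With the $X_j$ they represent the double affine Hecke algebra $\mathbb H$ of $GL_n$, in the presentation of \cite[Section 2.1]{SV} with $v=t$. We use the following facts; for those without a reference see \cite{C1,M}. Below $p,p'$ always denote Laurent polynomials in $n$ variables.

\medskip\noindent{\it A1.} The $T_i$ satisfy the braid relations and $(T_i-t)(T_i+t^{-1})=0$. The $Y_j$ commute. The elementary symmetric polynomials $e_s(Y)$ commute with all $T_i$ and act on symmetric functions as $H_s$.

\medskip\noindent{\it A2.} The $T_i$ preserve Laurent polynomials in $X$. For symmetric $f$,
\[
T_i\,p(X)f=(T_ip)(X)f,\qquad T_i\,p(Y^{-1})f=(T_ip)(Y^{-1})f .
\]

\noindent{\it A3.} The operator $[\Sym f](x)=\sum_{\sigma\in S_n}\kappa(\sigma x)f(\sigma x)$ equals $t^{-n(n-1)/2}\sum_w t^{\ell(w)}T_w$. If the constant $\Sym1$ is nonzero, then $\mathbf e=\Sym/(\Sym 1)$ is a projection onto symmetric functions.

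\medskip\noindent{\it A4.} There is an anti-involution $\phi$ of $\mathbb H$ with $\phi(T_i)=T_i$ and $\phi(X_j)=Y_j^{-1}$. Over the field $\C(q,t)$ the algebra $\mathbf e\mathbb H\mathbf e$ is generated by the four elements $\mathbf e\sum_jX_j^{\pm1}$, $\mathbf e\sum_jY_j^{\pm1}$ (\cite[Theorem 3.1]{SV} with \cite[Corollary 6.1]{BS}).

\medskip
By its definition, $p(Y^{-1})$ is a finite sum of permutations composed with imaginary shifts. The coefficients are polynomials in shifted functions $c(\pm x_{jk})$. Hence, for bounded $\Im x$, they are bounded outside any fixed neighborhood of finitely many walls. Note also that
\begin{equation}\label{fold}
\int_{\R^n}m\,f\,dx=\int_{\cC}\varrho\,\Sym f\,dx .
\end{equation}

\subsection{Known properties}

The Halln\"as--Ruijsenaars function is defined by $\Psi_\lambda(x)=e^{2\pi\imath\lambda x}$ for one particle and
\begin{multline*}
\Psi_\lambda(x)=\frac{[\sqrt{\o_1\o_2}\,S_2(g)]^{1-n}}{(n-1)!}\int_{\R^{n-1}}dz\,\varrho(z)\,
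e^{2\pi\imath\lambda_n(\sum x_j-\sum z_k)}\,\Psi_{\lambda_1,\dots,\lambda_{n-1}}(z)\\
\times\prod_{j,k}\prod_{\pm}S_2^{-1}\Bigl(\frac{g^*}{2}\pm\imath(x_j-z_k)\Bigr).
\end{multline*}
Put
\begin{gather*}
J(x,y)=(\o_1\o_2)^{-n/2}\prod_{j\ne k}S_2(g+\imath y_{jk})\;\Psi_{-y/\o_1\o_2}(x),\\
[Ff](x)=\int_{\cC}\varrho(y)J(x,y)f(y)\,dy .
\end{gather*}
Let $\cG^{\rm sym}$ consist of the symmetric functions that are finite sums of terms $Q(x)e^{a\cdot x-x\cdot x}$, with $Q$ a polynomial and $a\in\R^n$. In this normalization the results we import read as follows.

\medskip\noindent{\it J1. Symmetries} (\cite[Theorem 5]{BDKK2}, \cite[Theorem 5]{BDKK4}; collected in \cite[Sections 3.1, 6.4]{BK}). The function $J$ is symmetric in $x$, in $y$ and in the periods, and
\[
J(x,y)=J(y,x),\qquad J(x+a\one,y)=e^{-\imath\alpha a\sum y_j}J(x,y).
\]

\noindent{\it J2. Equations and bound} (\cite{HR1}, \cite[Theorem 1]{BDKK2}, \cite[Proposition 1]{BK}). For real $y$, the function $J$ is holomorphic in $|\Im x_{jk}|<g^*$ and $H_sJ=e_s(Z^{-1})J$. For $\Im x$ in a compact part of this region and every $\delta>0$, it is bounded by
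\begin{equation}\label{bd}
C\,W(x)\,e^{\delta|\Re x|+C|y|},\qquad C=C(\delta).
\end{equation}
The estimates of the integrand behind \eqref{bd} are locally uniform in $(\o_1,\o_2,g)$, see \cite[proof of Proposition 2, part 3]{BK}. Hence so is \eqref{bd}, and $J$ is continuous in all its arguments and parameters.

\medskip\noindent{\it J3. Isometry and decay} (\cite{BDKK3}, \cite[Proposition 2, Theorem 3]{BK}). On $\cG^{\rm sym}$ the map $F$ preserves the scalar product of $L_2(\cC,\varrho)$. For $f\in\cG^{\rm sym}$ we have $|\mu_+(x)[Ff](x)|\le Ce^{-\ve|x|}$ on $\R^n$.

\medskip\noindent{\it J4. Asymptotics} (\cite[Theorem 2.4]{HR3}). For $\gap(x)\ge1$ and $y$ in a compact set of regular points,
\[
J(x,y)=W(x)\bigl(J_0(x,y)+O(e^{-\ve\gap(x)})\bigr),\qquad
J_0=(\o_1\o_2)^{-n/2}\sum_{\sigma\in S_n}\frac{e^{-\imath\alpha\,x\cdot\sigma y}}{\mu_+(-\sigma y)} .
\]
Here we used \eqref{muas} and the fact that the function $\mathrm E_n(g;-y,x)$ of \cite{HR3} equals
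$(\o_1\o_2)^{n/2}e^{-\imath\alpha gg^*n(n-1)/8}\mu_+(x)\mu_+(-y)J(x,y)$.

\subsection{Continuation and bounds}

For a positive integer $M$ put
\[
D(x)=\prod_{j<k}d(x_{jk}),\qquad d(u)=\prod_{0\le l_1,l_2\le M}\bigl(u^2+(g^*+l_1\o_1+l_2\o_2)^2\bigr).
\]

\begin{proposition}\label{cont}
Let $R>0$ and let $M$ be sufficiently large.

{\rm(i)} For real $y$, the function $D(x)J(x,y)$ extends holomorphically to $|\Im x|<R$ and is bounded there by \eqref{bd} for every $\delta>0$.

{\rm(ii)} The function $D(x)D(y)J(x,y)$ extends holomorphically to $|\Im x|,|\Im y|<R$ and depends continuously on $(\o_1,\o_2,g)$.

In particular, $J$ is meromorphic on $\C^n\times\C^n$.
\end{proposition}

\begin{proof}
Put $G=DJ$ with $y$ real. For $r>0$ and $0\le s\le n$ let
\[
r_s=\frac{r}{1+\theta s(n-s)},\qquad P_r=\operatorname{conv}\bigl\{r_{|I|}\one_I:\ I\subset\{1,\dots,n\}\bigr\}+\R\one .
\]
The origin is an interior point of $P_r=rP_1$. Call $r$ \emph{good} if $G$ extends holomorphically to $-\Im x\in\operatorname{int}P_r$, with the bounds \eqref{bd} over compact subsets. In the direction $\one$, continuation and bounds are always supplied by J1.

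Since $g^*>\o_1$, we can fix a small $\theta>0$ and an initial $r$ with $\o_1<r_s<g^*$ for all $s$. This $r$ is good by J2. A finite supremum of good numbers is good. It therefore suffices to show that any good $r$, not less than the initial one, can be increased, as long as $M$ is large compared with $r$.

\smallskip
{\bf 1.} Fix $I$ with $0<|I|=s<n$, and put $b=(r_s-\o_1)\one_I\in\operatorname{int}P_r$. We claim that $b+\o_1\one_{I'}\in\operatorname{int}P_r$ whenever $|I'|=s$ and $I'\neq I$. This point lies on the open segment joining $r_s\one_I$ to $r_s\one_{I'}$, so it is enough to consider the midpoint. For $k\in I'\setminus I$ the midpoint is
\[
\frac{r_s}{2r_{s+1}}\;r_{s+1}\one_{I\cup\{k\}}+\frac{r_s}{2r_{s-1}}\;r_{s-1}\one_{I'\setminus\{k\}} .
\]
The two coefficients have sum less than $1$, because $1/r_s$ is strictly concave in $s$. The claim follows.

\smallskip
{\bf 2.} Solve the equation $H_sJ=e_s(Z^{-1})J$ for its $I$-th term:
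\begin{multline}\label{solve}
G(x-\imath\o_1\one_I)\\=\frac{D(x-\imath\o_1\one_I)}{A_I(x)}\Biggl(e_s(Z^{-1})\frac{G(x)}{D(x)}-\sum_{I'\ne I}A_{I'}(x)\frac{G(x-\imath\o_1\one_{I'})}{D(x-\imath\o_1\one_{I'})}\Biggr).
\end{multline}
By the identity theorem this holds on the convex tube where all the arguments lie in the known domain. Now let $-\Im x$ be close to $b$. By Step 1, all values of $G$ on the right are defined. Their coefficients are products over pairs of indices, which we examine.

For $j\in I$, $k\notin I$ and $u=x_j-x_k$ we have $\Im u<0$. The corresponding factor is one of
\begin{equation}\label{fac}
1,\qquad \frac{d(u-\imath\o_1)}{c(u)\,d(u)},\qquad \frac{c(-u)\,d(u-\imath\o_1)}{c(u)\,d(u+\imath\o_1)} .
\end{equation}
Count zeros with multiplicity in the strip $-r<\Im u<0$. The zeros of $d(u-\imath\o_1)$ are those of $d(u)$ together with the points $\imath(g-l\o_2)$, $l\ge1$. These extra points account for all poles of $1/c(u)$ and of $c(-u)/c(u)$ in the strip. Since $g^*>\o_1$, the zeros of $d(u+\imath\o_1)$ are among those of $d(u)$. So the functions \eqref{fac} are holomorphic in the strip. They are bounded as $\Re u\to\pm\infty$.

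If $j,k$ are both in $I$ or both outside $I$, then $u$ is nearly real. The factor is $1$ or $c(\pm u)d(u)/d(u\mp\imath\o_1)$, and its only singularity is a simple pole at $u=0$. The right side of \eqref{solve} is symmetric in $x_j,x_k$, so this pole cancels in the sum.

Thus \eqref{solve} continues $G$ to the points with $-\Im x$ near $r_s\one_I$. The bounds \eqref{bd} hold there by Lemma~\ref{walls} of the Appendix.

\smallskip
{\bf 3.} We now have $G$ along all segments $[0,(1+\ve)r_{|I|}\one_I]$. By Lemma~\ref{tube}, the number $(1+\ve)r$ is good. This proves (i).

All steps are uniform for parameters in a small neighborhood of given ones. By Montel's theorem and continuity at real points, the extension is continuous in $y$ and in the parameters. By J1, the function $D(x)D(y)J(x,y)$ therefore extends from $\R^{2n}$ as far as we wish in each of the $2n$ coordinate directions, with exponential bounds. Lemma~\ref{tube} in $2n$ variables and Montel's theorem give (ii).
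\end{proof}

\section{Nonsymmetric wave functions}

\subsection{Statement}

By Proposition~\ref{cont}, formula \eqref{E} defines a meromorphic function whose poles lie on walls in $x$ or in $y$. Put
\[
\Omega=\{x\in\C^n:\ -g^*<\Im x_{jk}<\o_2-g\ \text{ for all } j<k\}.
\]
By \eqref{par}, $\Omega$ contains every $x$ with $-\o_1\le\Im x_{jk}\le0$. Let $\tilde H_s$ be the operators \eqref{H} with the periods interchanged. A superscript on an operator indicates the variables it acts on.

\begin{theorem}\label{th1}
The function $E$ is holomorphic on $\Omega\times\Omega$ and satisfies
\[
Y_j^xE=Z_j^{-1}E,\qquad T_i^xE=T_i^yE,\qquad \Sym^xE=J,\qquad E(x,y)=E(y,x).
\]
If $g<\o_1$, then also $\tilde H_s^xE=e_s(e^{-2\pi y_1/\o_1},\dots,e^{-2\pi y_n/\o_1})E$.
\end{theorem}

The proof takes the next three subsections.

\subsection{Eigenvalue equations}

Write $E=L(Y^{-1},Z)J$, where $L(\xi,Z)=\prod_{j<k}(\xi_j-Z_k)/(t^{-1}Z_j-tZ_k)$. Let $y$ be in general position. A permutation with $\sigma(j)\le j$ for all $j$ is the identity, so
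\begin{equation}\label{L}
L(\sigma Z,Z)=\delta_{\sigma,1}/\kappa(y).
\end{equation}
The ideal generated by the $e_s(\xi)-e_s(Z)$ has codimension $n!$, so it is the ideal of the $n!$ points $\xi=\sigma Z$. Since $e_s(Y^{-1})J=e_s(Z)J$, the function $p(Y^{-1})J$ depends only on the values of $p$ at these points.

Now $(\xi_j-Z_j)L$ vanishes at all of them, which gives $Y_jE=Z_j^{-1}E$. The polynomial $T_i^\xi L-T_i^ZL$ clearly vanishes at $\xi=\sigma Z$ for $\sigma\ne s_i$. At $\xi=s_iZ$ its value is
\[
c(-y_{i,i+1})/\kappa(y)-c(y_{i,i+1})/\kappa(s_iy)=0 .
\]
With A2 this gives $T_i^xE=T_i^yE$. Next, $\Sym^y\bigl(p(Z)L(\xi,Z)\bigr)$ and $p(\xi)$ agree at all points $\sigma Z$. Hence
\begin{equation}\label{key}
\Sym^y\bigl(p(Z)E(x,y)\bigr)=p(Y^{-1})^xJ(x,y).
\end{equation}
For $p=1$ this will give $\Sym^xE=J$ once duality is proved.

Finally, $\tilde H_s$ is symmetric and has $\imath\o_1$-periodic coefficients, while $c$ is $\imath\o_2$-periodic. So $\tilde H_s$ commutes with $T_i$ and $\Pi$. For $g<\o_1$ the last assertion of the theorem follows from J2 with the periods interchanged.

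\subsection{Duality}

By A4, each element
\begin{equation}\label{a}
a=\mathbf e\,p(X)\,p'(Y^{-1})\,\mathbf e
\end{equation}
with monomials $p,p'$ is a polynomial in the four generators, with coefficients rational in $q,t$. Call the parameters \emph{generic} if $\o_1,\o_2,g$ are linearly independent over $\mathbb Q$, if $\Sym 1\ne0$, and if none of these countably many coefficients has a vanishing denominator. An algebraic curve meets the torus $|q|=|t|=1$ in a null set, so generic parameters are dense.

Assume the parameters are generic. By J1 and J2 the four generators satisfy $a^xJ=\phi(a)^yJ$. Operators in $x$ commute with operators in $y$, so this property passes to products:
\[
(ab)^xJ=a^x\phi(b)^yJ=\phi(b)^y\phi(a)^yJ .
\]
It therefore holds for \eqref{a}, for which $\phi(a)=\mathbf e\,p'(X)\,p(Y^{-1})\,\mathbf e$. By \eqref{key},
\begin{align*}
\Sym^x\Sym^y\bigl(p(X)p'(Z)E(x,y)\bigr)&=(\Sym1)\,a^xJ,\\
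\Sym^x\Sym^y\bigl(p(X)p'(Z)E(y,x)\bigr)&=(\Sym1)\,\phi(a)^yJ .
\end{align*}
So the left sides agree for all $p,p'$. Laurent polynomials take arbitrary values on a free $S_n$-orbit, and therefore $E(x,y)=E(y,x)$. By Proposition~\ref{cont}(ii) the identity extends to all parameters \eqref{par}.

\subsection{Poles and bounds}

\begin{proposition}\label{poles}
The function $p(Y^{-1})^xJ$ has no pole on a wall in $x$ that meets $\Omega$. For real $y$ and $\Im x$ in a compact subset of $\Im\Omega$, both this function and $E$ are bounded by \eqref{bd} for every $\delta>0$.
\end{proposition}

\begin{proof}
First let the parameters be generic. By \eqref{key} and duality,
\[
p(Y^{-1})^xJ=\Sym^y\bigl(p(Z)\,L((Y^y)^{-1},X)\,J\bigr).
\]
No operator on the right shifts $x$. Its poles in $x$ come from $J$ and from the denominator of $L$, so they lie on walls $x_{jk}=\imath\beta$ with $\beta\in\pm g+\Lambda$. It remains to study walls of this type. None of them carries a pole of $c(x_{i,i+1})$.

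Consider the meromorphic functions whose poles on walls of this type are simple and occur only for
\[
\beta\in B=(\o_2-g+\Lambda_+)\cup(-g^*-\Lambda_+).
\]
This class contains $J$ by Proposition~\ref{cont}. It is stable under $\Pi^{\pm1}$, because $B$ is invariant under $\beta\mapsto-\beta-\o_1$. It is also stable under $T_i^{\pm1}$. Indeed, $s_i$ permutes the pairs $j<k$ other than $(i,i+1)$. For that pair the new poles of $s_if$ have $\beta\in(-B)\setminus B=\{g-l\o_2:\,l\ge1\}$, and they are cancelled by zeros of $c(x_{i,i+1})$. Thus $p(Y^{-1})J$ belongs to the class. No wall with $\beta\in B$ meets $\Omega$.

For arbitrary parameters, take a point of $\Omega$ and a small disc in $\Omega$ centered there, in the direction $(1,2,\dots,n)$, whose boundary misses the finitely many relevant walls. For nearby generic parameters Cauchy's formula holds on this disc and on its small translates. It passes to the limit by Proposition~\ref{cont}(ii), which proves holomorphy.

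The bound holds away from the walls by Proposition~\ref{cont}(i), and then near them by Lemma~\ref{walls}. It holds for $E$ because $|t^{-1}Z_j-tZ_k|\ge\ve\max(Z_j,Z_k)$ for real $y$.
\end{proof}

So $E$ has no pole on a wall in $x$ that meets $\Omega$, and by duality the same is true in $y$. This completes the proof of Theorem~\ref{th1}.

\subsection{Asymptotics}

Deep in the chamber $\cC$ the function $E$ reduces to a single plane wave.

\begin{proposition}\label{asym}
Let $y$ vary in a compact set of regular points. There is $\ve>0$ such that for every $\delta>0$ and $\gap(x)\ge1$
\[
m(y)E(x,y)=(\o_1\o_2)^{-n/2}\,W(x)\Bigl(\mu_+(y)\,e^{-\imath\alpha\,x\cdot y}+O\bigl(e^{\delta|x|-\ve\gap(x)}\bigr)\Bigr).
\]
\end{proposition}

\begin{proof}
Let $W_+(x)=\exp(-\frac{\alpha g}2\sum_{j<k}x_{jk})$. This function is entire, $|W_+|\ge W$, and $W_+=W$ on $\cC$. By Proposition~\ref{cont}, $D\cdot(J/W_+-J_0)$ is $O(e^{\delta|\Re x|})$ for bounded $\Im x$. By J4 it is $O(e^{\delta|x|-\ve\max(\gap(x),0)})$ on $\R^n$. Lemma~\ref{tube}(b) gives
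\begin{equation}\label{Jas}
J=W_+\bigl(J_0+O(e^{\delta|\Re x|-\ve\gap(\Re x)/2})\bigr)
\end{equation}
for $\gap(\Re x)\ge1$ and bounded $\Im x$.

Put $K_{jk}=c(x_{jk})+(t-c(x_{jk}))s_{jk}$, where $s_{jk}$ is the transposition. Then $T_i=K_{i,i+1}s_i$ and $\Pi=s_{n-1}\cdots s_1\tau_1$, so
\[
Y_j=K_{j,j+1}\cdots K_{jn}\,\tau_j\,K_{1j}^{-1}\cdots K_{j-1,j}^{-1}.
\]
The coefficients of $K_{jk}^{\pm1}-t^{\pm1}$ are bounded for $|\Re x_{jk}|\ge1$ and decay exponentially as $\Re x_{jk}\to+\infty$. Expand $L(Y^{-1},Z)$ in these differences. In any term that contains a difference, the leftmost one has coefficients $O(e^{-\ve\gap(x)})$. By Proposition~\ref{cont}(i), such terms belong to the remainder.

So we may replace $Y_j$ by $t^{n+1-2j}\tau_j$ and use \eqref{Jas}. This operator acts on $W_+e^{-\imath\alpha x\cdot\sigma y}$ by the scalar $(\sigma Z)_j^{-1}$. By \eqref{L} only $\sigma=1$ survives, and $m(y)/\bigl(\kappa(y)\mu_+(-y)\bigr)=\mu_+(y)$.
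\end{proof}

\section{Inversion formula and orthogonality}

\subsection{Statement}

Let $\cG$ be the span of the functions $p(X)f_0$ with $f_0\in\cG^{\rm sym}$. Define
\[
[\Theta f](x)=\overline{f(w_0\bar x)},\qquad \langle f,f'\rangle=\int_{\R^n}m(x)\,[\Theta f](x)\,f'(x)\,dx .
\]
This form is Hermitian, and $\langle\Theta f,\Theta f'\rangle=\langle f',f\rangle$. The space $\cG$ is stable under $X_j^{\pm1}$, $T_i^{\pm1}$ and $\Theta$. The spectral transform $\cF$ and its partner $\cF^\dagger=\Theta\cF\Theta$ are
\begin{align}\label{cF}
[\cF f](x)&=\int_{\R^n}m(y)\,E(x,y)\,f(y)\,dy,\\ \nonumber
[\cF^\dagger f](x)&=\int_{\R^n}m(y)\,\overline{E(w_0x,w_0y)}\,f(y)\,dy,\qquad x\in\R^n .
\end{align}
Call $f$ \emph{rapid} if $|f(x)|\le CW(x)e^{-\ve|x|}$ on $\R^n$. By Proposition~\ref{poles} and duality, both integrals converge absolutely for rapid $f$. They define continuous functions of at most exponential growth.

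\begin{theorem}\label{th2}
For $f,f'\in\cG$ the functions $\cF f$ and $\cF^\dagger f$ are rapid, and
\begin{gather}
\cF X_jf=Y_j^{-1}\cF f,\qquad \cF T_if=T_i\cF f,\label{int}\\
\langle\cF f,\cF f'\rangle=\langle\cF^\dagger f,\cF^\dagger f'\rangle=\langle f,f'\rangle,\label{planch}\\
\cF^\dagger\cF f=\cF\cF^\dagger f=f\quad\text{on }\R^n.\label{inv}
\end{gather}
\end{theorem}

\subsection{Test functions and their images}

By \eqref{fold} and \eqref{key},
\begin{equation}\label{Fp}
\cF\bigl(p(X)f_0\bigr)=p(Y^{-1})\,Ff_0,\qquad f_0\in\cG^{\rm sym}.
\end{equation}
By Proposition~\ref{cont} the right side is meromorphic on $\C^n$. Together with A2 this proves \eqref{int}. In particular, $\cF\cG$ is stable under $T_i^{\pm1}$, $Y_j^{\pm1}$ and $\Pi^{\pm1}$.

\begin{lemma}\label{decay}
Every $\vf\in\cF\cG$ is holomorphic on $\Omega$. For $\Im x$ in a compact subset of $\Im\Omega$ it satisfies $|\vf(x)|\le CW(x)e^{-\ve|\Re x|}$.
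\end{lemma}

\begin{proof}
Holomorphy follows from Proposition~\ref{poles}. The function $D(x)\prod_{j<k}x_{jk}\cdot[Ff_0](x)$ is $O(We^{\delta|\Re x|})$ for bounded $\Im x$ and every $\delta>0$, by Proposition~\ref{cont}. It is rapid by J3 and \eqref{muas}. By Lemma~\ref{tube}(b) it is $O(We^{-\ve|\Re x|})$ for bounded $\Im x$. Then \eqref{Fp} gives the required bound away from the walls, and Lemma~\ref{walls} gives it near them.
\end{proof}

\begin{lemma}\label{total}
Suppose $e^{-C|x|}u\in L_2(\R^n,\varrho)$ for some $C$, and $\langle f,u\rangle=0$ for all $f\in\cG$. Then $u=0$ almost everywhere.
\end{lemma}

\begin{proof}
For each $p$, the symmetric function $\varrho\,e^{-x\cdot x}\Sym(p(X)u)$ is integrable against every exponential, so its Fourier transform is entire. By \eqref{fold} all its moments vanish. Hence $\Sym(p(X)u)=0$ almost everywhere for all monomials $p$. Laurent polynomials take arbitrary values on a regular orbit, so $u=0$.
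\end{proof}

\subsection{Proof of Theorem \ref{th2}}

{\bf 1.} We compute adjoints on $\cF\cG$ with respect to $\langle\cdot,\cdot\rangle$. From $\overline{c(\bar u)}=c(-u)$ and $\bar t=t^{-1}$ we get
\begin{equation}\label{Theta}
\Theta T_i\Theta=T_{n-i}^{-1},\qquad \Theta\Pi\Theta=\Pi^{-1}.
\end{equation}
The function $m(x)c(x_{i,i+1})$ is $s_i$-invariant and is $O(W^{-2})$ on $\R^n$. So $T_i$ is symmetric for the bilinear form $\int m\vf\vf'dx$, and therefore $T_i^*=T_{n-i}^{-1}$.

For $\Pi$, substitute $z=(x_n-\imath\o_1,x_1,\dots,x_{n-1})$. By \eqref{m} we have $m(x)=m(z)$, so
\[
\langle\vf,\Pi\vf'\rangle=\int_{(\R-\imath\o_1)\times\R^{n-1}}m(z)\,[\Theta\Pi\vf](z)\,\vf'(z)\,dz .
\]
The map $z\mapsto w_0\bar z$ preserves $\Omega$. By Lemma~\ref{decay}, the integrand is holomorphic and decays exponentially for $-\o_1\le\Im z_1\le0$ and real $z_2,\dots,z_n$. Moving $z_1$ to the real line gives $\Pi^*=\Pi$. Consequently
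\[
Y_j^*=Y_{n+1-j}.
\]

\smallskip
{\bf 2.} Let $f=p(X)f_0$ and $f'=p'(X)f_0'$, and let $h$ be the Laurent polynomial $(\Theta p)\,p'$. By \eqref{Fp} and Step 1,
\[
\langle\cF f,\cF f'\rangle=\langle Ff_0,\,h(Y^{-1})Ff_0'\rangle=\int_{\cC}\varrho\,\overline{Ff_0}\;\Sym\bigl(h(Y^{-1})Ff_0'\bigr)dx .
\]
By A2, A3 and J2,
\[
\Sym\bigl(h(Y^{-1})Ff_0'\bigr)=(\Sym h)(Y^{-1})Ff_0'=F\bigl((\Sym h)f_0'\bigr).
\]
So by J3 the integral equals $\int_{\cC}\varrho\,\overline{f_0}\,(\Sym h)f_0'\,dx=\langle f,f'\rangle$. Conjugation by $\Theta$ gives the other half of \eqref{planch}.

\smallskip
{\bf 3.} Let $f'\in\cG$. Let $u$ be rapid, or a compactly supported element of $L_2(\R^n,\varrho)$. The bound \eqref{bd} with small $\delta$ justifies Fubini's theorem, and duality gives
\begin{equation}\label{adj}
\langle\cF f',u\rangle=\langle f',\cF^\dagger u\rangle,\qquad \langle\cF^\dagger f',u\rangle=\langle f',\cF u\rangle .
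\end{equation}
Take $u=\cF f$, which is rapid by Lemma~\ref{decay}. Then $\langle f',\cF^\dagger\cF f-f\rangle=0$ for all $f'\in\cG$. Lemma~\ref{total} and continuity yield $\cF^\dagger\cF f=f$. Conjugation by $\Theta$ yields $\cF\cF^\dagger f=f$. \hfill$\Box$

\section{Unitarity and scattering}

\subsection{Spin functions and scalar products}

Let $V$ be a finite-dimensional Hilbert space, with scalar product antilinear in the first argument. Suppose that \emph{unitary} operators $\sT_1,\dots,\sT_{n-1}$ on $V$ satisfy the braid relations and $(\sT_i-t)(\sT_i+t^{-1})=0$. Such modules are given by the orthogonal form of \cite{W}. For $g<\o_2/n$ every module of the Hecke algebra can be made unitary. For $g=\o_2/N$ with an integer $N\ge3$, the Jones--Wenzl modules are unitary for all $n$.

A $V$-valued function $\Phi$ is a \emph{spin function} if $T_i\Phi=\sT_i\Phi$ for all $i$. Equivalently,
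\begin{equation}\label{R}
\Phi(s_ix)=R_i(x_{i,i+1})\Phi(x),\qquad R_i(u)=1+\frac{\sT_i-t}{c(u)} .
\end{equation}
This is the usual Hecke $R$-matrix. It satisfies the Yang--Baxter equation and $R_i(u)R_i(-u)=1$. Since $c(u)+c(-u)=t+t^{-1}$, it acts on the two orthogonal eigenspaces of $\sT_i$ by $1$ and $-c(-u)/c(u)$. It is therefore unitary for real $u$. So a spin function may be prescribed freely on one chamber, and $(\Phi(x),\Phi'(x))_V$ is symmetric in $x$. The state space is
\[
\cH_V=L_2(\cC,\varrho\,dx;V),
\]
and we regard its elements as spin functions on $\R^n$.

The \emph{spin Ruijsenaars Hamiltonians} $\mathbf H_s$ are the restrictions of $e_s(Y)$ to spin functions. For orientation we recall their explicit form, cf.\ \cite{LPS}, which the proofs do not use:
\[
\mathbf H_s=\sum_{|I|=s}A_I(x)\,R_I(x)^{-1}\Bigl(\prod_{j\in I}\tau_j\Bigr)R_I(x).
\]
Here $R_I$ is the product of $R$-matrices that moves the arguments $x_j$, $j\in I$, to the first $s$ places.

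For a scalar function $f$ and $v\in V$ put
\[
\Phi_{f,v}=\sum_{w\in S_n}(T_wf)\;\sT_wv .
\]
Grouping the terms $w$ and $s_iw$ and using the quadratic relation shows that this is a spin function. The next lemma relates the positive scalar product to the indefinite form. It involves no division by Schur elements, so it remains valid at roots of unity.

\begin{lemma}\label{pair}
If $f$ is rapid, then $\Phi_{f,v}\in\cH_V$, and for all $\Phi\in\cH_V$
\[
(\Phi,\Phi_{f,v})_{\cH_V}=\langle\Phi^v,f\rangle,\qquad\text{where}\quad \Phi^v(x)=(\sT_{w_0}v,\Phi(x))_V .
\]
\end{lemma}

\begin{proof}
By linearity we may assume that $f$ vanishes outside one chamber $\cC'$. Write each $T_w$ as a combination of permutations. The permutation $w_0$ occurs only in $T_{w_0}$, with coefficient $\prod_{j<k}c(x_{jk})$. Hence
\[
\Phi_{f,v}(w_0x)=\kappa(x)f(x)\,\sT_{w_0}v,\qquad x\in\cC' .
\]
The norm is finite because $\varrho|\kappa|^2\le CW^{-2}$. Computing the scalar product on the chamber $w_0\cC'$ gives the formula.
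\end{proof}

\subsection{Unitary isomorphisms}

Let $\cD_V$ be the span of all $\Phi_{f,v}$ with $f\in\cG$. The transforms act on $V$-valued functions componentwise.

\begin{theorem}\label{th3}
For every unitary module $V$ the following holds.

{\rm(i)} The space $\cD_V$ is dense in $\cH_V$, and $\cF$ extends from it to a unitary operator on $\cH_V$ with inverse $\cF^\dagger$. On compactly supported functions the extension is given by the integral \eqref{cF}.

{\rm(ii)} The difference operators $\mathbf H_s$ preserve $\cF\cD_V$ and are essentially self-adjoint there. Their closures satisfy
\[
\cF^{-1}\,\mathbf H_s\,\cF=e_s\bigl(e^{-2\pi y_1/\o_2},\dots,e^{-2\pi y_n/\o_2}\bigr).
\]
In particular they commute strongly, and their joint spectrum is purely absolutely continuous of multiplicity $\dim V$.

{\rm(iii)} If $g<\o_1$, then {\rm(ii)} also holds for the operators $\tilde H_s$ acting componentwise, with $\o_1$ in place of $\o_2$.
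\end{theorem}

\begin{proof}
If $\Phi\perp\cD_V$, then all $\Phi^v$ vanish by Lemmas~\ref{pair} and~\ref{total}. So $\cD_V$ is dense.

By \eqref{int} and \eqref{Theta}, both transforms commute with the $T_i$. Thus $\cF\Phi_{f,v}=\Phi_{\cF f,v}\in\cH_V$, and likewise for $\cF^\dagger$. For $\Phi\in\cD_V$ we have $\Phi^v\in\cG$. Lemma~\ref{pair} and \eqref{planch} give
\[
(\cF\Phi,\cF\Phi_{f,v})=\langle\cF\Phi^v,\cF f\rangle=\langle\Phi^v,f\rangle=(\Phi,\Phi_{f,v}).
\]
Hence $\cF$ extends to an isometry, and so does $\cF^\dagger$. By Lemma~\ref{pair} and \eqref{adj} these isometries are adjoint to each other. They are therefore unitary and mutually inverse.

Let $\Phi$ have compact support, and let $\Phi'$ be its image under the unitary extension. For $f\in\cG$,
\[
\langle\Phi'^{\,v},f\rangle=(\Phi,\cF^\dagger\Phi_{f,v})=\langle\Phi^v,\cF^\dagger f\rangle=\langle\cF\Phi^v,f\rangle ,
\]
where the last $\cF$ is the integral \eqref{cF}. Lemma~\ref{total} completes the proof of (i).

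The space $\cD_V$ is stable under multiplication by $e_s(Z^{-1})$, and on it $\mathbf H_s\cF=\cF e_s(Z^{-1})$ by \eqref{int}. Suppose $\Phi$ is orthogonal to $(e_s(Z^{-1})\pm\imath)\cD_V$. Lemmas~\ref{pair} and~\ref{total} give $(e_s(Z^{-1})\mp\imath)\Phi=0$, so $\Phi=0$. Thus $\cD_V$ is a core for the multiplication operator, which proves (ii). Part (iii) follows in the same way from \eqref{Fp}, since $\tilde H_s$ commutes with the $Y_j$ and has $J$ as an eigenfunction.
\end{proof}

\begin{remark}
For $g<\o_2/n$ we may take $V$ to be the regular module. The components of $\Phi_{f,1}$ are then the functions $T_wf$. So $f\mapsto\|\Phi_{f,1}\|$ is a Hilbert norm on scalar nonsymmetric functions, and $\cF$ preserves it.
\end{remark}

\subsection{Factorized scattering}

Let $\cE(y)=\sum_j\ch(2\pi y_j/\o)$ with $\o=\o_1$ or $\o=\o_2$, and let $\mathbf H=\cF\cE\cF^{-1}$ be the corresponding relativistic energy. Denote the ordinary unitary Fourier transform on $L_2(\R^n;V)$ by
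\[
[\mathsf Fa](x)=(\o_1\o_2)^{-n/2}\int_{\R^n}e^{-\imath\alpha\,x\cdot y}a(y)\,dy .
\]

\begin{theorem}\label{th4}
For $\Phi\in\cH_V$ put $a=\mu_+\Phi$. Let $a_-$ and $a_+$ be the restrictions of $a$ to $\cC$ and $w_0\cC$, extended by zero. Then
\[
\lim_{s\to\pm\infty}\bigl\|\varrho^{1/2}\,e^{-\imath s\mathbf H}\cF\Phi-\mathsf F(e^{-\imath s\cE}a_\pm)\bigr\|_{L_2(\cC;V)}=0 .
\]
The maps $\Phi\mapsto a_\mp$ are unitary onto $L_2(\cC;V)$ and $L_2(w_0\cC;V)$, and
\begin{equation}\label{Smat}
a(s_iy)=\mathbf S_i(y_{i,i+1})\,a(y),\qquad
\mathbf S_i(u)=\frac{S_2(-\imath u)\,S_2(g+\imath u)}{S_2(\imath u)\,S_2(g-\imath u)}\;R_i(u).
\end{equation}
Thus the scattering matrix $a_-(y)\mapsto a_+(w_0y)$ is the product of $n(n-1)/2$ two-particle matrices along any reduced word of $w_0$.
\end{theorem}

\begin{proof}
Unitarity of $\Phi\mapsto a_\mp$ follows from $|\mu_+|^2=\varrho$, and \eqref{Smat} follows from \eqref{R}. By density it suffices to prove the limit for smooth $\Phi$ supported in a compact set of regular points.

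The phase $\alpha\,x\cdot y+s\cE(y)$ is stationary in $y$ when $x=-s\nabla\cE(y)/\alpha$. The map $\nabla\cE$ preserves each chamber. Choose a compact set $\mathcal K\subset\cC$ whose interior contains $\mp\nabla\cE(\operatorname{supp}a_\pm)/\alpha$.

On $|s|\mathcal K$ both $|x|$ and $\gap(x)$ are of order $|s|$. Theorem~\ref{th3}(i), Proposition~\ref{asym} with small $\delta$, and \eqref{muas} give there
\[
\varrho^{1/2}\,\cF(e^{-\imath s\cE}\Phi)=\mathsf F(e^{-\imath s\cE}a)+O(e^{-\ve|s|}).
\]
On this set $a-a_\pm$ contributes $O(|s|^{-\infty})$, since the phase has no stationary point on its support. So the difference in the theorem tends to zero in $L_2(|s|\mathcal K;V)$.

Again by nonstationary phase, the norm of $\mathsf F(e^{-\imath s\cE}a_\pm)$ outside $|s|\mathcal K$ tends to zero. Hence the norms of both functions on $|s|\mathcal K$ tend to $\|a_\pm\|=\|\Phi\|$. By Theorem~\ref{th3} the first function has total norm $\|\Phi\|$, so its norm outside $|s|\mathcal K$ tends to zero as well.
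\end{proof}

\begin{remark}
Take $\o=\o_1=2\pi$, $\o_2=\pi N$ and $g=\pi$, with an integer $N\ge3$. Let $V$ be the unitary path module of the Temperley--Lieb algebra, with self-adjoint generators $\mathsf e_i=t-\sT_i$ and $\mathsf e_i^2=2\cos(\pi/N)\,\mathsf e_i$. The $y_j$ are then rapidities, and
\[
\mathbf S_i(u)=\frac{S_2(-\imath u)\,S_2(\pi+\imath u)}{S_2(\imath u)\,S_2(\pi-\imath u)}
\left(1+\frac{\sh\frac uN}{\sh\frac{\imath\pi-u}{N}}\,\mathsf e_i\right).
\]
Up to the customary sign and diagonal gauge conventions, this is the kink scattering matrix of the restricted sine-Gordon model \cite{BL,RS}. Theorems~\ref{th3} and~\ref{th4} realize it, for every $n$, by a self-adjoint and asymptotically complete relativistic $n$-particle system.
\end{remark}

\section*{Appendix}
\appendix

\section{Functions on tubes}

A \emph{weight} is a positive function $\mathfrak m$ on $\R^N$ such that $\log\mathfrak m$ is Lipschitz. The first lemma is a quantitative form of Bochner's tube theorem.

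\begin{lemma}\label{tube}
Let $P=\operatorname{conv}(b_1,\dots,b_k)\subset\R^N$ contain $0$ in its interior, and let $\mathfrak m,\mathfrak m_0$ be weights. Suppose that for each $l$ a function $G$ on $\R^N$ extends continuously to $\R^N+\imath[0,1]b_l$, holomorphically in the direction $b_l$, with $|G(x)|\le\mathfrak m(\Re x)$.

{\rm(a)} Then $G$ extends holomorphically to $\R^N+\imath\operatorname{int}P$, and $|G(x)|\le C\mathfrak m(\Re x)$ over compact subsets of $\operatorname{int}P$.

{\rm(b)} If also $|G|\le\mathfrak m_0$ on $\R^N$, then $|G(x)|\le C\sqrt{\mathfrak m\mathfrak m_0}\,(\Re x)$ over compact subsets of $\frac12\operatorname{int}P$.

The constants depend only on the $b_l$, the compact set and the Lipschitz constants.
\end{lemma}

\begin{proof}
For $a\in\R^N$ put $\hat G_a(\xi)=\int e^{-(x-a)\cdot(x-a)}G(x)e^{\imath x\cdot\xi}dx$. Shifting the contour by $\imath b_l$ for each $l$ gives
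\[
|\hat G_a(\xi)|\le C\mathfrak m(a)\exp\bigl(-\max_l b_l\cdot\xi\bigr).
\]
So the inverse Fourier integral converges for $\Im x\in\operatorname{int}P$ and continues $G$. Estimating it with $a=\Re x$ proves (a). For (b), take the geometric mean of the displayed bound and the bound $|\hat G_a(\xi)|\le C\mathfrak m_0(a)$.
\end{proof}

\begin{lemma}\label{walls}
Let $G$ be holomorphic on $\R^n+\imath U$ with $U$ open, let $\mathfrak m$ be a weight, and fix finitely many walls. Suppose that for every $\eta>0$ we have $|G(x)|\le C_\eta\mathfrak m(\Re x)$ at distance at least $\eta$ from these walls. Then $|G(x)|\le C\mathfrak m(\Re x)$ over compact subsets of $U$.
\end{lemma}

\begin{proof}
Each wall meets the complex line $x+\zeta(1,2,\dots,n)$ in exactly one point. Given a small $\rho_0>0$, there is therefore a circle $|\zeta|=\rho\le\rho_0$ at distance at least $\eta$ from all the walls. Here $\eta>0$ depends only on $\rho_0$, $n$ and the number of walls. Apply the maximum principle to the disc that it bounds.
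\end{proof}

\end{document}
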